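\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\tr}{tr}

\title{The Quantitative Minimal Ramification Problem over a Fixed Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Shusterman's conjecture on the parity of the number of primes ramified in a $G$-extension of $\F_q(T)$ for every nilpotent group $G$ and every $q$ coprime to $|G|$. For these groups we also show that the conductor factors like a random polynomial, in total variation. For an arbitrary finite group we obtain the latter with a power saving, for all $q$ exceeding a constant that depends only on the group.
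\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G \neq \{1\}$ and a prime power $q$ coprime to $|G|$. Let $C_1,\dots,C_k$ be distinct nontrivial conjugacy classes that generate $G$, each stable under raising to the $q$th power. Once a compatible system of roots of unity in $\overline{\F_q}$ is chosen, every prime ramified in a $G$-extension of $\F_q(T)$ has a well-defined conjugacy class of inertia generators.

\begin{defi}
For positive integers $n_1,\dots,n_k$ put
\[
n = n_1+\dots+n_k, \qquad m = \min\{n_1,\dots,n_k\}.
\]
Let $\cF$ be the set of tuples $f=(f_1,\dots,f_k)$ of pairwise coprime monic squarefree polynomials over $\F_q$ with $\deg f_j=n_j$. Let $\cE$ be the family of regular $G$-extensions $K/\F_q(T)$, split completely at $\infty$ and with a chosen place above $\infty$, such that every ramified prime has one of the classes $C_j$, and the product $D_K(j)$ of the ramified primes of class $C_j$ has degree $n_j$. We call $(D_K(1),\dots,D_K(k)) \in \cF$ the conductor of $K$, and write $\ram(K)$ for the set of ramified primes.
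\end{defi}

Every $K \in \cE$ has $|\ram(K)| \geq k$. The following conjecture is \cite[Conjecture 1.9]{Sh}. Its first part is a function field form of a conjecture of Boston and Markin \cite{BM}.

\begin{conj} \label{Conj}
Suppose that $k$ is the least number of conjugacy classes that generate $G$, and that $C_j$ contains all the generators of $\langle g\rangle$ for every $g \in C_j$. Then there is $\delta>0$ such that, as $m\to\infty$,
\[
|\{K \in \cE : |\ram(K)|=k\}| \sim \delta \cdot \prod_{j=1}^k \frac{q}{(q-1)n_j} \cdot |\cE|.
\]
Moreover, as $n \to \infty$ we have $\sum_{K\in\cE}(-1)^{|\ram(K)|}=o(|\cE|)$.
\end{conj}

The main theorem of \cite{Sh} gives analogs of both parts with $n_1,\dots,n_k$ fixed and $q\to\infty$. Its proof shows that in this limit every factorization type of the conductor has the expected frequency. Ellenberg and Shusterman \cite{ES} take $q$ fixed but large in terms of $G$. They prove the first part for $k=1$, using work of Landesman and Levy \cite{LL1,LL2}, and they obtain a power saving in the sum from the second part. See also \cite{Ma} for sharper forms of the underlying vanishing of homology.

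These arguments play a power of $q$ against Betti numbers that are at least exponential in $n$, and this limits them in two ways. They say nothing when $q$ is small compared to $G$. They also need $q$ to grow with the complexity of the function being averaged, so for a fixed $q$ they do not give the full distribution of the factorization type. We remove the first limitation for nilpotent groups, and the second for all groups.

The \emph{type} of $f \in \cF$ is the tuple $\lambda=(\lambda_1,\dots,\lambda_k)$, where $\lambda_j$ is the partition of $n_j$ formed by the degrees of the prime factors of $f_j$. Let $\omega(\lambda)$ be its total number of parts. Let $F(\lambda)$ be the number of $f\in\cF$ of type $\lambda$, and let $E(\lambda)$ be the number of $K \in \cE$ with conductor of type $\lambda$. The family $\cE$ is the set of $\F_q$-points of a smooth Hurwitz scheme, and we denote by $h$ the number of its geometric components that are defined over $\F_q$. This number is bounded in terms of $G$, and $\cE$ is empty if $h=0$. Implied constants may depend on $G$ and $q$.

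\begin{thm} \label{Nil}
Suppose that $G$ is nilpotent. Then the following hold, with no lower bound on $q$.
\begin{enumerate}
\item For all $n_1,\dots,n_k$ we have
\[
\sum_{K\in\cE}(-1)^{|\ram(K)|} \ll n^{-1/5}|\cE|.
\]
\item For all $n_1,\dots,n_k$ we have
\[
\sum_\lambda |E(\lambda)-hF(\lambda)| \ll m^{-1/5}q^n.
\]
\item There are $R,A$ depending only on $G$ such that, if each $\lambda_j$ has at least $R$ parts of size at least $D$, then
\[
E(\lambda)=F(\lambda)\left(h+O\big((2^{\omega(\lambda)}n)^Aq^{-D/A}\big)\right).
\]
\end{enumerate}
\end{thm}

Part (1) proves the second half of Conjecture \ref{Conj} in full for nilpotent groups. Part (2) contains the asymptotic count $|\cE|=h|\cF|+O(m^{-1/5}q^n)$. Part (3) is a version of the first half of the conjecture for almost primes.

\begin{thm} \label{Large}
For every finite group $G$ there are $q_0,A,c>0$ such that, for $q\geq q_0$ and all $n_1,\dots,n_k$,
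\[
\sum_\lambda |E(\lambda)-hF(\lambda)| \ll n^Aq^{n-cm}.
\]
\end{thm}

Thus a single field $\F_q$ serves all bounded factorization functions at once. In particular we can prescribe the number of ramified primes. When the $n_j$ are comparable, it may be anything from its minimum up to a positive proportion of its maximal order $n/\log_q n$.

\begin{cor} \label{Exact}
Let $q\geq q_0$. There is $c'>0$ such that, uniformly for $k\leq w\leq c'm/\log n$,
\[
|\{K\in\cE : |\ram(K)|=w\}| = \big(1+O(q^{-c'm})\big)\frac{|\cE|}{|\cF|}\sum_{\omega(\lambda)=w}F(\lambda).
\]
In particular, the first part of Conjecture \ref{Conj} holds in the range $k\log n\leq c'm$, with
\[
\delta=(1-q^{-1})^k\prod_P(1-|P|^{-1})^{-k}(1+k|P|^{-1})^{-1}.
\]
\end{cor}

Here $P$ runs over the monic irreducible polynomials, and $|P|=q^{\deg P}$.

We do not prove all of Conjecture \ref{Conj}. For small $q$ we obtain nothing for groups that are not nilpotent. For nilpotent groups and small $q$ we do not reach the first part, since our argument needs several ramified primes that vary independently.

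\section{Sketch of the Proofs}

The number $r(f)$ of extensions in $\cE$ with conductor $f$ is the trace function of a sheaf $V$ that comes from a permutation representation of a braid group. For two sets $u,v$ of branch points, the braids that wind a point of $u$ around a point of $v$ generate a normal subgroup of the pure braid group. We split $V$ according to which of these subgroups act trivially. A piece on which $u$ and $v$ are linked behaves like the Jacobi symbol $(\frac uv)$, and we apply the Cauchy--Schwarz inequality to it. A piece with few links turns out to have bounded complexity as a function of one prime, and we apply the Riemann Hypothesis for curves to it. This dichotomy is modeled on the linked and unlinked variables of Heath-Brown and of Fouvry--Kl\"uners \cite{FK}.

For nilpotent $G$, each use of Cauchy--Schwarz lowers a certain degree of the sheaf. After boundedly many steps only sums over curves remain, so no large Betti numbers appear. Differencing in several primes until only an Artin symbol is left is an idea of Smith \cite{Sm}, and the induction with central characters follows the treatment of nilsequences in \cite{GT}. For counts by conductor over $\mathbb Q$ in nilpotency class two, see \cite{KP}.

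For general $G$ we use Vinogradov's method of Type I and Type II sums. Cauchy--Schwarz removes the test function and leaves a sum over a Hurwitz space for a subgroup of $G^4$. We estimate that sum using \cite{LL1,LL2}. These two works are not used for Theorem \ref{Nil}.

\section{Braid Groups and Their Actions}

\subsection{Labellings}

Let $\Gamma$ be a finite group and let $S\subset\C$ be a finite set, whose points we call \emph{strands}. A \emph{labelling} is a homomorphism to $\Gamma$ from the fundamental group of $\C\setminus S$, based near $\infty$. With the strands arranged in a row, it assigns an element of $\Gamma$ to each strand. Labellings are transported along paths of configurations, and a crossing acts by $(a,b)\mapsto(b,a^b)$ or by the inverse of this map. So when two neighbors cross, we may choose which of them keeps its label. The group $\Gamma_0$ generated by the labels is preserved, and so is the $\Gamma_0$-conjugacy class of the label of each strand.

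For $v\subseteq S$, a \emph{$v$-move} is a path along which only the strands of $v$ move. Let $\Pi_v$ be the group of pure braids that are $v$-moves. A \emph{twist} winds two strands once around each other along an arc joining them. Let $\Pi_{u,v}$ be generated by all the twists of a strand of $u$ with a strand of $v$. These are normal subgroups of the pure braid group, and $\Pi_v=\Pi_{v,S}$.

Let $u_1,\dots,u_r$ be disjoint sets of strands, and let $U$ be the complement in $\C$ of the other strands. Allowing strands from different $u_i$ to collide gives
\begin{equation} \label{Product}
\Pi_{u_1\cup\dots\cup u_r}\Big/\prod_{i<j}\Pi_{u_i,u_j}\;\cong\;\prod_i\pi_1(\mathrm{PConf}^{u_i}(U)),
\end{equation}
where $\mathrm{PConf}$ denotes ordered configuration space. In particular $[\Pi_u,\Pi_v]\subseteq\Pi_{u,v}$ for disjoint $u,v$. The same holds if we allow the strands within some of the $u_i$ to be permuted.

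Put $e=|\Gamma|$. A \emph{block} consists of $e$ consecutive strands with a common label. The next lemma is the basic device of Conway--Parker and Fried--V\"olklein \cite{FV}.

\begin{lem} \label{Block}
If the labels outside a block generate $\Gamma_0$, then by moving the block we can put it anywhere and replace its label by any $\Gamma_0$-conjugate, leaving the other labels unchanged. If more than $e^2$ strands of $v$ have labels in a given $\Gamma_0$-class, then some $v$-move creates such a block in $v$, with label in that class, leaving the labels outside $v$ unchanged.
\end{lem}

\begin{proof}
The labels of a block have product $1$. It can therefore pass a strand without changing any label, and carrying it around a strand only conjugates the block by the label of that strand. This proves the first claim. For the second, move $v$ to the right end of the row, letting the other strands keep their labels. Some element of the given class now labels at least $e+1$ strands of $v$. Gather these, letting them keep their labels, and take $e$ of them as the block.
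\end{proof}

In the following lemma $\Gamma=\Gamma_0=G$, and every strand has a prescribed class $C_j$.

\begin{lem} \label{Orbits}
There is $L>|G|^2$, depending only on $G$, with the following property. Let $T\subseteq S$ contain, for each $j$, either no strand of class $C_j$ or at least $L$ of them. Let $N\lhd G$ be generated by the classes that occur in $T$.
\begin{enumerate}
\item The orbits of $\Pi_T$ on labellings are also the orbits of the larger group of $T$-moves that may permute strands of the same class.
\item The $N$-conjugacy classes of the labels outside $T$ are constant on each orbit of $\Pi_T$. The number of orbits on which they take given values is bounded in terms of $G$.
\item If every class occurs in $T$, then the orbits of $\Pi_T$ are the orbits of the group of all braids that preserve the classes of the strands.
\end{enumerate}
\end{lem}

\begin{proof}
Form a block in $T$ of class $C_j$. It can be put next to any other strand $x\in T$ of that class and given the label of $x$. Exchanging two neighbors with equal labels fixes the labelling. So the stabilizer of a labelling induces every permutation of the strands of class $C_j$ in $T$, which proves (1).

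Keep $T$ at the right end, and write a labelling as $(\mathbf a,\mathbf t)$. A $T$-move changes an entry $a$ of $\mathbf a$ only by conjugations by elements of $N$. Conversely, let $g$ lie in a class that occurs in $T$. Put a block with label $g$ just to the right of $a$, apply $(a,g)\mapsto(g,a^g)$, and return $T$ to the right end without changing the labels outside $T$. Repeating this, we can replace the entries of $\mathbf a$ by arbitrary $N$-conjugates.

Now keep $\mathbf a$ fixed. As long as some label occurs more than $e$ times among the strands of $T$ not yet in blocks, gather another block. In the end at most $e^2$ strands of $T$ lie outside blocks. Together with $\mathbf a$ their labels generate $G$, so the blocks can be reordered and relabelled at will within their classes. This gives (2).

For (3), take two labellings in one braid orbit. By the above, we may assume that they are $(\mathbf a,\mathbf t)$ and $(\mathbf a,\mathbf t')$, where both $\mathbf t$ and $\mathbf t'$ generate $G$. We use the cancellation law \cite[Corollary 4.23]{Sh}: if $\mathbf t,\mathbf t'$ are generating tuples with sufficiently many entries from each class, and $(\mathbf a,\mathbf t),(\mathbf a,\mathbf t')$ are braid equivalent, then so are $\mathbf t,\mathbf t'$. Now (1) gives (3).
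\end{proof}

\subsection{Unlinked Strands}

\begin{defi}
Let $y\subseteq S$. A representation of $\Pi_y$ with finite image is \emph{linear in $y$} if $\Pi_{y,y}$ acts trivially and, for every $x\in y$, the irreducible constituents for $\Pi_{\{x\}}$ have dimension at most $|\Gamma|^2$.
\end{defi}

\begin{prop} \label{Three}
Let $Y\subseteq S$, let $O$ be a $\Pi_Y$-orbit of labellings, and let $y,v,w\subseteq Y$ be disjoint. Suppose that every $\Gamma_0$-class that occurs in $y$ occurs more than $e^2$ times in each of $v$ and $w$. Then every subrepresentation of $\C[O]$ on which $\Pi_{y,v}$, $\Pi_{y,w}$ and $\Pi_{v,w}$ act trivially is linear in $y$.
\end{prop}

\begin{proof}
Let $\Omega$ be the quotient of $O$ by these three groups. It suffices to treat $\C[\Omega]$. By \eqref{Product}, a direct product $P_y\times P_v\times P_w$ of pure braid groups of $U$ acts on $\Omega$. So the stabilizer in $P_y$ of a point $o\in\Omega$ does not change when $o$ is transported by $v$-moves and $w$-moves.

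Let $\tau$ be a twist of two strands $x,x'\in y$, and choose the row so that they are neighbors along the arc of $\tau$. By Lemma \ref{Block}, we can put $e-1$ strands of $v$ with the label of $x$ beside $x$, and $e-1$ strands of $w$ with the label of $x'$ beside $x'$. This gives two adjacent blocks. Carrying one around the other fixes the labelling, and this braid has image $(\tau,1,1)$ in the direct product. Hence $\tau$ fixes $o$. It follows that $P_y$ acts through $\pi_1(U)^y$.

Fix $x\in y$, and again complete it to a block with strands of $v$. Carrying this block along a loop with trivial monodromy fixes the labelling. So there is a normal subgroup $\pi_v$ of $\pi_1(U,x)$, of index at most $e$, such that for each $\gamma\in\pi_v$ some element $(\gamma,*,1)$ fixes $o$. In the same way we get $\pi_w$ and elements $(\gamma',1,*)$. Taking commutators, we see that the commutator subgroup of $\pi_v\cap\pi_w$ fixes $o$. Thus $\pi_1(U,x)$ acts on the orbit of $o$ through a group with an abelian subgroup of index at most $e^2$, and the bound on the dimensions follows.
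\end{proof}

\begin{cor} \label{Many}
Let $W$ be an irreducible representation of $\Pi_Y$ that occurs in the permutation representation on labellings. Suppose we are given $2^e(2e^2+3)$ disjoint subsets of $Y$ such that $\Pi_{u,v}$ acts trivially on $W$ for every two distinct subsets $u,v$ among them. Then $W$ is linear in one of these subsets.
\end{cor}

\begin{proof}
Embed $W$ in $\C[O]$ for one orbit $O$. There are $2e^2+3$ of our subsets in which exactly the same $\Gamma_0$-classes occur. Let $y$ be one of them, let each of $v,w$ be a union of $e^2+1$ others, and apply Proposition \ref{Three}.
\end{proof}

\section{Sheaves on Configuration Spaces}

\subsection{Specialization}

All our sheaves are lisse with finite monodromy, and we identify $\overline{\mathbb Q_\ell}$ with $\C$. We write $\tr W$ for the trace function of $W$, extended by zero outside its domain.

Let $\mathcal O$ be the ring of Witt vectors of $\F_q$, embedded in $\C$. By \cite[Section 11]{LWZB}, the Hurwitz scheme is finite \'etale over the colored configuration space over $\mathcal O$ whose set of $\F_q$-points is $\cF$. Let $V$ be the pushforward of the constant sheaf, so that $\tr V=r$. Over $\C$ it is the permutation representation on the labellings with the prescribed classes that generate $G$ and have product $1$. The geometrically constant part of $V$ has trace $h$.

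Over an unramified extension of $\mathcal O$, every space we use becomes an ordered configuration space of a punctured affine line, or a quotient of one by a product of symmetric groups. The ordered spaces have smooth compactifications with relative normal crossings boundary. So a sheaf on such a space is tame, and its geometric monodromy group and Betti numbers over $\overline{\F_q}$ are the same as over $\C$; see \cite[Expos\'e XIII]{SGA} and \cite[Proposition 7.7]{EVW}. When we fix some of the points of a configuration, we first lift them to $\mathcal O$.

Twists generate the inertia groups along the diagonals. The arithmetic fundamental group therefore permutes the images of the groups $\Pi_{u,v}$ as it permutes the strands. If a subgroup $H$ of the monodromy group of $W$ is normal, then $W$ is the direct sum of $W^H$ and a sheaf without $H$-invariants. We call this \emph{splitting along $H$}.

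\subsection{Bounded Sheaves}

The \emph{Frobenius coset} is the set of elements of the arithmetic fundamental group that lie over the Frobenius of $\F_q$.

\begin{defi}
For $B\geq1$, a sheaf is \emph{$B$-bounded} if its traces on the Frobenius coset, and all their Galois conjugates, have absolute value at most $B$.
\end{defi}

Let $W$ be $B$-bounded. Its pullbacks are then $B$-bounded. So is the eigenspace of $W$ for a character of a subgroup of the geometric monodromy group, provided that both are invariant under the arithmetic group. Indeed, the trace on the eigenspace is an average of traces on $W$, weighted by roots of unity. In particular, splitting $W$ along such a subgroup gives $2B$-bounded sheaves.

\begin{lem} \label{Isotypic}
Let a finite group be generated by a normal subgroup $H$ and an element $g$. Let $W$ be a representation whose traces on $gH$, and their Galois conjugates, are at most $B$ in absolute value. For each $g$-stable $H$-isotypic component $W_i$, let $c_i\geq0$ be the root mean square of $|\tr W_i|$ on $gH$. Then at most $B^2$ of the $c_i$ are nonzero, and $\sum c_i\leq B^2$.
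\end{lem}

\begin{proof}
The mean of $\tr W_i\cdot\overline{\tr W_j}$ on $gH$ is the trace of $g$ on $\mathrm{Hom}_H(W_j,W_i)$. It vanishes for $i\neq j$ and is a cyclotomic integer for $i=j$. The components that are not $g$-stable contribute nothing to the trace on $gH$. Hence $\sum c_i^2\leq B^2$, and the same holds for each Galois conjugate. The conjugates of a totally positive algebraic integer have mean at least $1$. This gives the first claim, and the second follows by Cauchy--Schwarz.
\end{proof}

\section{Proof of Theorem \ref{Nil}}

\subsection{Differencing}

Let $\Delta\subset\mathbb A^1$ be a reduced divisor over $\F_q$, and let $Y$ be a finite set with a positive integer $d_y$ for each $y \in Y$. Let $\cX$ be the open subvariety of $\prod_y\mathrm{Res}_{\F_{q^{d_y}}/\F_q}\mathbb A^1$ on which the $\sum d_y$ geometric coordinates are distinct and avoid $\Delta$. An $\F_q$-point of $\cX$ is a tuple of distinct primes outside $\Delta$, of degrees $d_y$, each with a chosen root $\xi_y$.

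Geometrically $\cX$ is an ordered configuration space. We identify $y$ with its $d_y$ strands, which Frobenius permutes cyclically. We call the strands in $Y$ \emph{moving}, and we regard the points of $\Delta$ as further strands. The fundamental group of $\cX(\C)$ is then $\Pi_Y$. Let $\nu$ be the total number of strands.

A sheaf $W$ on $\cX$ is a \emph{$\Gamma$-sheaf} if, after finitely many complex points are added to $\Delta$, each of its geometrically irreducible constituents occurs in the permutation representation on labellings by $\Gamma$. The added points are not counted in $\nu$. Corollary \ref{Many} applies to these constituents. We put
\[
\mathbb E(W)=q^{-\sum d_y}\sum_{\xi\in\cX(\F_q)}\tr W(\xi).
\]
In this subsection, implied constants may depend on $\Gamma$.

\begin{lem} \label{Linear}
Let $W$ be $B$-bounded, let $y\in Y$, and let $W'$ be the sum of the constituents of $W$ that are linear in $y$. Then $W'$ is $|\Gamma|^2B^2$-bounded. If $W^{\Pi_y}=0$, then $\mathbb E(W')\ll B^2\nu q^{-d_y/2}$.
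\end{lem}

\begin{proof}
Take $g$ in the Frobenius coset, and apply Lemma \ref{Isotypic} with $H$ the image of $\Pi_y$. A linear isotypic component has the form $M\otimes\bigotimes_{x\in y}\rho_x$, where $M$ is the multiplicity space and $\dim\rho_x\leq|\Gamma|^2$. If it is $g$-stable, then $g$ acts as the tensor product of a unitary operator on $M$, whose trace has absolute value $c_i$, and a unitary operator that permutes the factors $\rho_x$ cyclically. The trace of the latter is at most $\dim\rho_x$ in absolute value. The same applies to the Galois conjugates of $W$, which proves the first claim.

Now fix all the primes other than $y$, and let $U\subset\mathbb A^1$ be the complement of these primes and $\Delta$. By the description above, a stable linear component has trace function $c\cdot\tr\rho(\xi_y)$ with $|c|=c_i$. Here $\rho$ is a tame, geometrically irreducible sheaf of rank at most $|\Gamma|^2$ on $U$ over $\F_{q^{d_y}}$. It is geometrically nontrivial because $W^{\Pi_y}=0$. By Weil's theorem, the sum of $\tr\rho$ over $U(\F_{q^{d_y}})$ is $O(\nu q^{d_y/2})$. The points of degree less than $d_y$ contribute $O(q^{d_y/2})$. We conclude using $\sum c_i\leq B^2$.
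\end{proof}

We denote by $\gamma_s$ the terms of the lower central series of $\Pi_Y$.

\begin{prop} \label{Difference}
For every finite group $\Gamma$ and every $s_0$ there are $R,A$ with the following property. Suppose that $|Y|\geq R$ and that $d_y\geq D$ for all $y \in Y$. Let $W$ be a $B$-bounded $\Gamma$-sheaf on which $\gamma_{s_0}$ acts trivially, with $W^{\Pi_y}=0$ for all $y\in Y$. Then
\[
\mathbb E(W)\ll(B\nu)^Aq^{-D/A}.
\]
\end{prop}

\begin{proof}
Let $\Phi^{s,t}$ be generated by $\gamma_{s+1}$ and by the iterated commutators of $s$ twists that together involve at least $t$ moving strands. Then
\[
\gamma_s=\Phi^{s,1}\supseteq\Phi^{s,2}\supseteq\dots\supseteq\Phi^{s,2s+1}=\gamma_{s+1},
\]
and the images of these groups are normal in the arithmetic monodromy group. We prove the proposition with $\Phi^{s,t}$ in place of $\gamma_{s_0}$, for all $\Gamma$ at once, by induction along this filtration. If $\Phi^{1,1}$ acts trivially, then $W=0$. Assume the statement for $\Phi^{s,t}$, and suppose that $\Phi^{s,t+1}$ acts trivially on $W$.

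The hypotheses are preserved if we fix some primes and add them to $\Delta$. So we may assume that $|Y|=R$, a large constant. For each $y\in Y$ in turn, remove the constituents that are linear in $y$. By Lemma \ref{Linear}, their contribution is acceptable, and the remaining sheaf is $(2B)^{O(1)}$-bounded.

Split this sheaf along all the groups $\Pi_{u,v}$ with $u\neq v$ in $Y$. For a nonzero piece, join $u$ and $v$ by an edge if $\Pi_{u,v}$ has no invariants in it. By Corollary \ref{Many}, the independent sets of this graph have size bounded in terms of $\Gamma$. By Ramsey's theorem, if $R$ is large enough there is a clique $\{y\}\sqcup Y'$ with $Y'$ as large as the inductive hypothesis requires for the group $\Gamma^2$.

The group $\Phi^{s,t}$ acts centrally in the geometric monodromy group, so we may decompose our piece into its eigenspaces. Only those stable under Frobenius contribute to the trace. By Lemma \ref{Isotypic}, at most $(2B)^{O(1)}$ of them have nonzero trace on the Frobenius coset. Fix the primes outside the clique, and replace $B$ by $(2B)^{O(1)}$. We have reduced to the case in which $Y=\{y\}\sqcup Y'$, the group $\Phi^{s,t}$ acts on $W$ by scalars, and $W^{\Pi_{y,v}}=0$ for all $v\in Y'$.

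Let $W_\xi$ be the restriction of $W$ to $\xi_y=\xi$. By Cauchy--Schwarz,
\[
|\mathbb E(W)|^2\leq B^2\nu q^{-D}+\max_{\xi,\xi'}|\mathbb E(W_\xi\otimes W_{\xi'}^\vee)|,
\]
where $\xi,\xi'$ are roots of distinct primes $P,P'$ of degree $d_y$ outside $\Delta$. The tensor product is a $B^2$-bounded $\Gamma^2$-sheaf on the space defined by $Y'$ and $\Delta\cup P\cup P'$, which has at most $2\nu$ strands. For $v\in Y'$, the twists of $v$ with $P$ act trivially on the second factor and without invariants on the first. So the tensor product has no $\Pi_v$-invariants.

It remains to check that the group $\Phi^{s,t}$ of the new space acts trivially on the tensor product. This is clear for $\gamma_{s+1}$. Consider a commutator of $s$ twists that involves at least $t$ strands of $Y'$, and its two images in $\Pi_Y$. If it involves a root of $P$ or $P'$, then each image is either trivial or involves a strand of $y$. So both images lie in $\Phi^{s,t+1}$ and act trivially. Otherwise the two images agree modulo $\gamma_{s+1}$, because twists of the same two strands are conjugate. They then act on $W$ by the same scalar, and the scalars cancel in the tensor product. The inductive hypothesis now applies.
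\end{proof}

\subsection{Removing Large Primes}

From now on $G$ is nilpotent. Fix a type $\lambda$ with $F(\lambda)>0$, and let $\cX_\lambda$ be the space above with $\Delta=\emptyset$ and one prime for each part of $\lambda$. Call a set $T$ of these primes \emph{admissible} if it has either no strand or at least $L$ strands of each class. Let $a(T)$ be the mean of $\tr V^{\Pi_T}$ over $\cX_\lambda(\F_q)$. We have $a(\emptyset)=E(\lambda)/F(\lambda)$. By Lemma \ref{Orbits}(3), $a(T)=h$ if $T$ is admissible and contains primes of every class.

By Lemma \ref{Orbits}(1), for admissible $T$ the sheaf $V^{\Pi_T}$ is pulled back from the configuration space of the strands outside $T$, even if the strands of each class in $T$ are left unordered. Hence
\begin{equation} \label{Independent}
\tr V^{\Pi_T}\text{ depends only on }n_1,\dots,n_k\text{ and the primes outside }T\text{, with their classes}.
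\end{equation}
This trace is nonnegative, since it counts the $\Pi_T$-orbits fixed by Frobenius. Let $\omega_T$ be the number of primes outside $T$, and let $\nu_T$ be the sum of their degrees.

\begin{lem} \label{Trace}
For admissible $T$, the sheaf $V^{\Pi_T}$ is $O(|G|^{\omega_T})$-bounded.
\end{lem}

\begin{proof}
An element of the Frobenius coset acts on labellings through an automorphism $\varphi$ of the free profinite group on the loops $x_i$ around the strands. It has the form $\varphi(x_i)=u_ix_{\pi(i)}^bu_i^{-1}$, where $b$ is a unit and $\pi$ permutes the strands of each prime cyclically.

Let $N$ be as in Lemma \ref{Orbits}. If the orbit of a labelling $\theta$ is fixed, then $\theta(x_i)$ and $\theta(\varphi(x_i))$ are $N$-conjugate for each $i\notin T$. So the reduction $\bar\theta$ of $\theta$ modulo $N$ satisfies $\bar\theta\circ\varphi=\bar\theta$.

Choose one strand in each prime outside $T$. The joint image of all such $\bar\theta$ in a power of $G/N$ is nilpotent. Its abelianization is generated by the chosen $x_i$, so the group itself is generated by them. The values at the chosen strands therefore determine $\bar\theta$. By the formula for $\varphi$, the $N$-classes at the chosen strands then determine the $N$-classes at all strands outside $T$. We conclude by Lemma \ref{Orbits}(2).
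\end{proof}

\begin{lem} \label{Step}
There are $R,A$ depending only on $G$ with the following property. Let $T$ be admissible, and let $Y$ be a set of primes outside $T$, all of class $C_j$ and of degree at least $D\geq2L$. Suppose either that $|Y|=R$, or that $|Y|=1$ and $T$ has at least $2L$ strands of class $C_j$. Then
\[
a(T)-a(T\cup Y)\ll(2^{\omega_T}\nu_T)^Aq^{-D/A}.
\]
\end{lem}

\begin{proof}
Every choice of the primes outside $T$ extends to the same number of points of $\cX_\lambda$, so we may average over these primes only. Fix those outside $Y$, and call their union $\Delta$. Then $V^{\Pi_T}$ is a $G$-sheaf on a space $\cX$ with $\nu_T$ strands, the strands of $T$ serving as the added points. We may assume that $q^{D/2}>6R\nu_T$, since otherwise Lemma \ref{Trace} suffices. Then $|\cX(\F_q)|\geq\frac12q^{\sum d_y}$, so it is enough to bound the quantities $\mathbb E$.

Split $V^{\Pi_T}$ along the groups $\Pi_y$ for $y\in Y$. The piece on which all of them act trivially is $V^{\Pi_{T\cup Y}}$.

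Consider the piece on which none of them has invariants. Pure braids act trivially on the abelianization of the free group. So they act on its maximal quotient of any given nilpotency class through a nilpotent group of no larger class. Hence $\gamma_{s_0}$ acts trivially on $V$ for some $s_0$ depending only on $G$, and Proposition \ref{Difference} applies to this piece when $|Y|=R$.

On each piece not yet treated, some $\Pi_y$ has no invariants, while $\Pi_z$ acts trivially for a set $z$ of at least $2L$ strands of class $C_j$. Divide $z$ into two sets $v,w$ of at least $L$ strands each. By Proposition \ref{Three} the piece is linear in $y$, and Lemma \ref{Linear} applies.
\end{proof}

Applying Lemma \ref{Step} once for each class proves Theorem \ref{Nil}(3). If $D<2L$, that statement follows from Lemma \ref{Trace}.

\subsection{Factorization Types}

We give each element of $\cF$ mass $q^{-n}$. Let $\omega_{<D}$ denote the number of prime factors of degree less than $D$. Since $\sum_{\deg P<D}|P|^{-1}\leq1+\log D$, for fixed $z\geq1$ we have
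\begin{equation} \label{Moment}
q^{-n}\sum_{f\in\cF}z^{\omega_{<D}(f)}\leq\prod_{\deg P<D}\left(1+\frac{z-1}{|P|}\right)^k\ll D^{O(1)}.
\end{equation}

Call $f_j$ \emph{$D$-deficient} if it has fewer than $R$ prime factors of degree at least $D$, or if its prime factors of degree less than $D$ have total degree more than $n_j/2$. We claim that
\begin{equation} \label{Deficient}
q^{-n}|\{f\in\cF:f_j\text{ is $D$-deficient}\}|\ll Dn_j^{-1/2}.
\end{equation}
The total degree of the small prime factors has mean at most $D$, so the second event has mass at most $2D/n_j$. If only the first event occurs, then $f_j$ has a prime factor of degree at least $n_j/2R$. Summing over the cofactor gives mass $O(D(2+\log n_j)^R/n_j)$, which proves the claim.

Let $J(D)$ be the set of $j$ for which $\lambda_j$ has at least $R$ parts of size at least $D$. Let $T(D)$ be the set of primes of degree at least $D$ whose class is indexed by $J(D)$. For $D\geq L$, Lemma \ref{Trace} gives
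\begin{equation} \label{Majorant}
\tr V^{\Pi_{T(D)}}\ll|G|^{\omega_{<D}}.
\end{equation}

\begin{prop} \label{Scales}
Uniformly in $n_1,\dots,n_k$ and in powers of two $D\geq2L$, we have
\[
\sum_\lambda F(\lambda)\,|a(\emptyset)-a(T(D))|\ll q^n\exp(-\sqrt D/5).
\]
\end{prop}

\begin{proof}
Call a power of two $D'\geq D$ \emph{bad} for $\lambda$ if $\omega_{<2D'}>\sqrt{D'}$, or if $n_j>\exp(\sqrt{D'})$ for some $j\notin J(2D')$. If $D'$ is not bad, then for $T=T(2D')$ we have $\omega_T\leq\sqrt{D'}+kR$ and $\nu_T\ll\exp(\sqrt{D'})$. We can pass from $T(2D')$ to $T(D')$ by at most $\omega_T$ applications of Lemma \ref{Step}, so
\[
a(T(2D'))-a(T(D'))\ll q^{-D'/2A}.
\]
A sufficiently large $D'$ is not bad and has $T(D')=\emptyset$. So the types with no bad $D'$ contribute $O(q^{n-D/2A})$.

For any other type, let $D'$ be the largest bad value. Then $a(\emptyset)=a(T(2D'))+O(1)$, so by \eqref{Majorant} both $a(\emptyset)$ and $a(T(D))$ are $O(|G|^{\omega_{<2D'}})$. By \eqref{Moment} and \eqref{Deficient}, the $f$ for which a given $D'$ is bad have mass $\ll D'^{O(1)}\exp(-\sqrt{D'}/2)$. By Cauchy--Schwarz and \eqref{Moment}, they contribute $\ll q^nD'^{O(1)}\exp(-\sqrt{D'}/4)$. We conclude by summing over $D'$.
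\end{proof}

To prove Theorem \ref{Nil}(2), let $D$ be the least power of two that is at least $\max\{2L,\log^2m\}$. If no $f_j$ is $D$-deficient, then $a(T(D))=h$. By \eqref{Moment}, \eqref{Deficient}, \eqref{Majorant} and Cauchy--Schwarz, the other types contribute $\ll q^nD^{O(1)}m^{-1/4}$ to $\sum F(\lambda)|a(T(D))-h|$. The result follows from Proposition \ref{Scales}.

\subsection{The M\"obius Function}

We first show that
\begin{equation} \label{Absolute}
\sum_{f\in\cF}\mu(f_1\cdots f_k)r(f)\ll q^nn^{-1/5}.
\end{equation}
We may assume that $n_k$ is the largest of the $n_j$. Let $D$ be the least power of two that is at least $\max\{2L,\log^2n\}$. By Proposition \ref{Scales}, we may replace $r$ by $\tr V^{\Pi_{T(D)}}$.

Write $f_k=sx$, where $s$ is the product of the prime factors of degree less than $D$. By \eqref{Independent}, as long as $f_k$ is not $D$-deficient, our trace depends only on $f_1,\dots,f_{k-1}$ and $s$. As above, the sum of $|G|^{\omega_{<D}}$ over the $f$ with $f_k$ deficient is $O(q^nn^{-1/5})$.

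So it suffices to bound, for $\deg s\leq n_k/2$, the sum of $\mu(x)$ over the monic $x$ of degree $t=n_k-\deg s$ with no prime factor in the set $\mathcal P=\{P:\deg P<D\text{ or }P\mid f_1\cdots f_{k-1}\}$. This sum is the coefficient of $z^t$ in
\[
(1-qz)\prod_{P\in\mathcal P}(1-z^{\deg P})^{-1}.
\]
On the circle $|z|=\exp(1/D)/q$ this function is $\ll D^{O(1)}$, because $nq^{-D}\ll1$. Hence the coefficient is $\ll q^tD^{O(1)}\exp(-t/D)$. Summing over $f_1,\dots,f_{k-1},s$ with the weight \eqref{Majorant} gives $\ll q^nD^{O(1)}\exp(-n_k/2D)$. This proves \eqref{Absolute}.

To deduce Theorem \ref{Nil}(1), we show that $|\cE|\gg q^n$ whenever $\cE$ is nonempty. Choose powers of two $D_1<\dots<D_{k+2}$, depending only on $G$ and $q$, with $D_1$ large and each large in terms of the previous one. For some $i$ the interval $(D_i^{1/3},D_{i+1}^{1/3}]$ contains no $n_j$. Put $D=D_i$, and call $j$ small if $n_j\leq D^{1/3}$ and large otherwise.

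Take $K\in\cE$. Consider those $f\in\cF$ such that $f_j=D_K(j)$ for small $j$, while for large $j$ the polynomial $f_j$ has at least $R$ prime factors, all of degree at least $D$. For fixed $D$, as the degrees tend to infinity, the tuples of pairwise coprime squarefree polynomials without prime factors of degree less than $D$ have limiting density $\gg D^{-k}$. So by \eqref{Deficient} and the choice of $D_{i+1}$, the number of our $f$ is $\gg D^{-k}q^{n-kD^{1/3}}$, with a constant independent of $D$.

For each such $f$, the set $T(D)$ consists of all the primes in the large classes. By \eqref{Independent}, the trace of $V^{\Pi_{T(D)}}$ at $f$ equals the corresponding trace at the conductor of $K$. The latter is at least $1$, since $K$ gives a fixed orbit. Proposition \ref{Scales} now yields, for some $c_1>0$ independent of $D$,
\[
q^{-n}|\cE|\geq c_1D^{-k}q^{-kD^{1/3}}-O\big(\exp(-\sqrt D/5)\big).
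\]
For $D_1$ large enough the right hand side is positive, and $D$ takes only finitely many values. This completes the proof of Theorem \ref{Nil}.

\section{Proof of Theorem \ref{Large}}

In this section $G$ is arbitrary and $q$ is large in terms of $G$. The positive constants $A,c$ depend only on $G$ and may change from line to line. Exponents written as $O(1)$ also depend only on $G$.

\subsection{Stable Homology}

For a finite rack $X$, let $\mathrm{CHur}^X$ be the covering of configuration space given by the tuples that generate $X$. It is graded by the numbers of entries from the connected components of $X$. For a component $X_1$, let $X/X_1$ be the rack of orbits in $X$ of the group generated by $X_1$. The following is \cite[Theorem 1.4.1]{LL1} together with \cite[Theorem 1.4.6]{LL2}, with complex coefficients.

\begin{thm}[Landesman--Levy] \label{LL}
There are $I,J$ depending only on $|X|$ such that the following hold in every multidegree with more than $Ii+J$ entries from $X_1$.
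\begin{enumerate}
\item Appending an element of $X_1$ induces an isomorphism on $H_i(\mathrm{CHur}^X)$.
\item The map from a component of $\mathrm{CHur}^X$ to the component of $\mathrm{CHur}^{X/X_1}$ below it induces an isomorphism on $H_i$.
\end{enumerate}
\end{thm}

Put $\Gamma=G^4$. Consider a colored configuration space of dimension $\nu\leq2n$ with at most $8k$ colors, and let $M>0$. Given a labelling by $\Gamma$, call a $\Gamma_0$-class \emph{heavy} for a color if it contains the labels of at least $M/(2|\Gamma|)$ strands of that color. Let $N_0\lhd\Gamma_0$ be generated by the heavy classes.

\begin{lem} \label{Count}
Let $W$ be a sheaf on this space that is geometrically a subrepresentation of $\C[\Theta]$, for a set $\Theta$ of labellings stable under colored braids. Then $\sum\tr W\ll n^Aq^\nu$, the sum being over the $\F_q$-points.

Suppose further that $W^{\Pi_{u,v}}=0$ for some unions of colors $u,v$. Suppose also that, for each labelling in $\Theta$, whenever $a$ is $\Gamma_0$-conjugate to a label in $u$ and $b$ to a label in $v$, the element $a^b$ is $N_0$-conjugate to $a$ and $b^a$ is $N_0$-conjugate to $b$. Then $\sum\tr W\ll n^Aq^{\nu-cM}$.
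\end{lem}

\begin{proof}
The pairs consisting of a color and an element of $\Gamma$ form a rack under conjugation of the second entries. An orbit $O\subseteq\Theta$ gives a component of $\mathrm{CHur}^X$, where $X$ is the subrack generated by a labelling in $O$. The components of $X$ are the pairs of a color and a $\Gamma_0$-class that occur in this labelling.

There are $O(n^A)$ choices for $X$ and the multidegree. By Theorem \ref{LL}(1), to compute $H_i$ we may reduce the total degree to $O(i+1)$. The configuration space of $t$ points is homotopy equivalent to a complex with at most $2^t$ cells. Therefore $\dim H_i(W)\ll n^AA^i$. If $H_i(W)=0$ for $i<i_0$, then the trace formula, Poincar\'e duality and Deligne's bound give
\[
\sum\tr W\ll n^A\sum_{i\geq i_0}A^iq^{\nu-i/2}\ll n^Aq^{\nu-i_0/4}.
\]
Taking $i_0=0$ proves the first claim.

For the second claim, divide $X$ by its heavy components one after another. The result is the rack of $N_0$-orbits in $X$. Let $\bar O$ be the image of $O$ among the tuples in this rack. By Theorem \ref{LL}(2), the kernel of $\C[O]\to\C[\bar O]$ has no homology in the degrees $i$ with $Ii+J<M/(2|\Gamma|)$. Our assumption says that $\Pi_{u,v}$ acts trivially on $\bar O$. So every irreducible constituent of $W$ is a direct summand of one of these kernels, and we may take $i_0\geq cM-O(1)$.
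\end{proof}

\subsection{Multilinear Sums}

A \emph{factorization function} is a function of a squarefree polynomial that depends only on the degrees of its prime factors.

\begin{lem} \label{Character}
Let $\chi$ be a nonprincipal Dirichlet character with modulus of degree at most $5kM$. Let $g$ have at most $M^2$ prime factors, and let $\alpha$ be a factorization function with $|\alpha|\leq1$. For $t\geq M/2$, the sum of $\alpha(x)\chi(x)$ over the monic squarefree $x$ of degree $t$ coprime to $g$ is $O(q^{19t/20})$.
\end{lem}

\begin{proof}
By Weil's theorem, the sum of $\chi$ over the primes of degree $d$ not dividing $g$ is at most $Zq^{d/2}$ in absolute value, where $1\leq Z\ll M^2$. The $i$th power sum of these values of $\chi$ is thus at most $(Zq^{d/2})^i$ in absolute value, for every $i\geq1$. By Newton's identities, their $w$th elementary symmetric function is at most $(Zq^{d/2})^w$ in absolute value. If $q^{d/4}\geq Z$, this is at most $q^{15dw/16}$. For the other $d$ we use the trivial bound $q^{dw}/w!\leq q^{15dw/16}\exp(q^{d/16})$. So each partition of $t$ contributes at most $q^{15t/16}\exp(O(\sqrt M))$, and there are $\exp(O(\sqrt t))$ partitions.
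\end{proof}

We write each $f_j$ as a product of at most four monic \emph{variables} $x_v$ of prescribed degrees. A variable is \emph{long} if its degree is at least $M$. In each class we designate either one long variable as \emph{smooth}, or two long variables as \emph{free}.

\begin{prop} \label{Multi}
For each free $u$ let $\alpha_u$ be a factorization function, and let $\beta$ be a function of the variables that are neither smooth nor free. Suppose that all these functions are bounded by $1$. Then, summing over all values of the variables for which $f\in\cF$,
\[
\sum\beta\cdot\prod_{u\text{ free}}\alpha_u(x_u)\cdot(r(f)-h)\ll n^Aq^{n-cM}.
\]
\end{prop}

\begin{proof}
For bounded $M$ this follows from the first claim of Lemma \ref{Count}, so we take $M$ large. Pull $V$ back to the configuration space colored by the variables. As a representation of the pure braid group it is a direct sum $\bigoplus V_{\cG}$ over graphs $\cG$ on the set of strands. Here $\Pi_{\{x\},\{x'\}}$ has no invariants in $V_{\cG}$ if $xx'$ is an edge, and acts trivially otherwise. A family of graphs that is stable under permutations within the variables defines a subsheaf.

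Put $\epsilon=1/(100k^2)$. We assign each graph to the first of the following cases that applies to it, with the first possible choice of variables. Expectations below are over all monic polynomials of the relevant degrees.

\smallskip
\emph{Type I: some smooth variable $v$ has more than $\epsilon M$ strands that are not isolated.}
Let $W$ be the corresponding subsheaf. The weight does not depend on $x_v$. By Cauchy--Schwarz it suffices to show that the expectation of
\[
\tr W(x_v)\,\overline{\tr W(x_v')}
\]
is $O(n^Aq^{-cM})$, where the other variables are shared by the two factors and are also averaged. Write $x_v=sv_0$ and $x_v'=sv_1$, where $s$ is the greatest common divisor. For each value of $\deg s$ we get a sum as in Lemma \ref{Count}, with labels in $G^2\leq\Gamma$, in which $\Gamma_0$ surjects onto both factors. The first claim of the lemma bounds its contribution to the expectation by $O(n^Aq^{-\deg s})$. This suffices if $\deg s>\epsilon M$.

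Otherwise some strand of $v_0$ is not isolated. So $\Pi_{v_0}$ acts without invariants on the first factor, and it acts trivially on the second. The labels in $v_0$ lie in a single class $C_j\times\{1\}$, which is heavy and hence contained in $N_0$. Each class has a long variable, so $N_0$ surjects onto the first factor $G$ and is transitive on $C_j\times\{1\}$. The second claim of Lemma \ref{Count} therefore applies to $v_0$ and the set of all strands.

\smallskip
\emph{Type II: there is a matching of more than $\epsilon M$ edges between a free variable $u$ and another long variable $v$.}
Let $W$ be the corresponding subsheaf. The weight is the product of a function of $x_u$ and a function of the remaining variables. After two applications of Cauchy--Schwarz, it suffices to bound the expectation of
\[
\tr W(x_u,x_v)\,\overline{\tr W(x_u,x_v')}\,\overline{\tr W(x_u',x_v)}\,\tr W(x_u',x_v').
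\]
Extract greatest common divisors to write $(x_u,x_u')=(su_0,su_1)$ and $(x_v,x_v')=(s'v_0,s'v_1)$. In a nonzero term these six polynomials and the shared variables are pairwise coprime. So for fixed degrees we get a sum as in Lemma \ref{Count}, with labels in $G^4$. As before, we may assume that $\deg ss'\leq\epsilon M$. Then an edge of the matching joins $u_0$ to $v_0$. Hence $\Pi_{u_0,v_0}$ acts without invariants on the first factor and trivially on the other three.

Let $a$ and $b$ be $\Gamma_0$-conjugates of labels in $u_0$ and $v_0$ respectively. The first coordinate is the only one in which both can be nontrivial. The color $v_0$ has a heavy class, and this class projects onto the whole $G$-class of the first coordinate of $b$. So $a^b=a^{b'}$ for some $b'$ in this heavy class, and $b'\in N_0$. By symmetry $b^a$ is $N_0$-conjugate to $b$. The second claim of Lemma \ref{Count} applies.

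\smallskip
\emph{The remaining graphs.}
For each free $u$ and each long $v\neq u$, take the union of all minimum vertex covers of the bipartite graph between $u$ and $v$. By K\"onig's theorem these covers all lie in the vertex set of any fixed maximum matching, so the union has at most $2\epsilon M$ strands. Let $S(\cG)$ consist of all these strands and the strands of the smooth variables that are not isolated. Then $|S(\cG)|\leq M/2$, and the formation of $S(\cG)$ commutes with permutations within the variables.

Write each long variable as $x_v=s_v\tilde x_v$, and let $\tilde v$ be the set of strands of $\tilde x_v$. For each choice of the degrees of the $s_v$, let $W$ be the sum of the remaining $V_{\cG}$ for which $S(\cG)$ is the set of strands of the $s_v$. This is a sheaf on the refined configuration space. The remaining part of $V$ is the direct sum of the pushforwards of these $M^{O(1)}$ sheaves. Let $Q$ be the product of the $s_v$ and the variables that are not long, so that $\deg Q\leq5kM$.

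Let $H$ be generated by the groups $\Pi_{\tilde v}$ for smooth $v$, and the groups $\Pi_{\tilde u,\tilde v}$ for free $u$ and long $v\neq u$. Then $W\subseteq V^H$. Let $\Omega$ be the quotient by $H$ of one braid orbit of labellings, and fix a free $u$. By Lemma \ref{Orbits}(3), the groups $\Pi_{\tilde v}$ with $v\neq u$ free or smooth generate a group that is transitive on $\Omega$. By \eqref{Product}, its action commutes with that of the group $\mathcal B_u$ of closed $\tilde u$-moves, in which the strands of $\tilde u$ may be permuted. So an element of $\mathcal B_u$ with a fixed point in $\Omega$ acts trivially.

By Lemma \ref{Block}, some half twist of two strands of $\tilde u$ has a fixed point. All these half twists are conjugate, so all act trivially. The quotient of $\mathcal B_u$ by them is the first homology group of the complement of the other strands. Loops around the strands outside $Q$ act trivially, and the $|G|$th power of every twist acts trivially. Thus $\mathcal B_u$ acts through $H_1(\C\setminus Q,\mathbb Z/|G|)$. The at most $2k$ groups $\mathcal B_u$ commute on $\Omega$ and together act transitively. The number of braid orbits is bounded, so
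\[
\operatorname{rank}W\ll|G|^{2k\deg Q}\leq|G|^{10k^2M}.
\]

Split $W$ along the groups $\mathcal B_u$. By Lemma \ref{Orbits}(3), the piece on which all of them act trivially is geometrically constant, so its graph is empty. It therefore occurs only when all the $s_v$ are $1$, and there it has trace $h$. This cancels the term $-h$ in our sum.

On any other piece some $\mathcal B_u$ has no invariants. Fix all the refined variables except $\tilde x_u$. The geometric constituents are then nontrivial tame characters of the complement of $Q$, and only those fixed by Frobenius contribute to the trace. By class field theory, the trace is a linear combination of nonprincipal Dirichlet characters of $\tilde x_u$ modulo $Q$. The absolute values of the coefficients have sum at most $\operatorname{rank}W$.

If the fixed variables have at most $M^2$ prime factors in total, we apply Lemma \ref{Character}. The divisor function has mean $d+1$ in degree $d$, so the other choices of the fixed variables form a proportion $O(n^A2^{-M^2})$. The piece thus contributes
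\[
\ll n^Aq^n|G|^{10k^2M}\big(q^{-M/40}+2^{-M^2}\big),
\]
which is acceptable for $q$ large in terms of $G$.
\end{proof}

\subsection{The von Mangoldt Function}

Let $\Lambda$ be the von Mangoldt function. For monic $x$ of degree $d\geq1$ we have the following form of Vaughan's identity:
\begin{equation} \label{Vaughan}
\Lambda(x)=\sum_{\substack{uv=x\\ \deg u\leq d/2}}\mu(u)\deg v-\sum_{\substack{uvw=x\\ \deg u,\,\deg w\leq d/2}}\mu(u)\Lambda(w).
\end{equation}
Indeed, since $\deg=1*\Lambda$, the right hand side is the sum of $\mu(u)\Lambda(w)$ over $uvw=x$ with $\deg w>d/2$, and only $w=x$ survives the summation over $u$.

To prove Theorem \ref{Large}, it suffices to bound $\sum_{f\in\cF}\theta(f)(r(f)-h)$ for every function $\theta$ of the type with $|\theta|\leq1$. For each type $\lambda$ we choose a \emph{marking} as follows. If $\lambda_j$ has a part of size at least $m/4$, we mark one such part. Otherwise we mark two disjoint collections of parts of $\lambda_j$, each with sum between $m/4$ and $m/2$. There are at most $n^k\exp(O(\sqrt m))$ possibilities for the marked partitions, and we treat each one separately.

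Sum over the factorizations of $f$ into marked factors of the given types and cofactors $z_1,\dots,z_k$. The types of the $z_j$ determine $\lambda$. Let $\beta(z_1,\dots,z_k)$ be $\theta(\lambda)$ divided by the number of these factorizations if $\lambda$ has the given marking, and zero otherwise. Then $|\beta|\leq1$.

In a class with two marked factors, we declare both free. In a class with one marked part $d$, the indicator function of the primes among the squarefree polynomials of degree $d$ is $\Lambda/d$. We apply \eqref{Vaughan} and fix the degrees of the new variables. If $\deg v\geq d/4$, we declare $v$ smooth and absorb the other coefficients into $\beta$. Otherwise we are in the second sum with $\deg u,\deg w\geq d/4$, and we declare $u$ and $w$ free.

We have expressed our sum as a combination, with bounded coefficients, of $n^{O(1)}\exp(O(\sqrt m))$ sums as in Proposition \ref{Multi} with $M=m/16$. Theorem \ref{Large} follows.

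\begin{proof}[Proof of Corollary \ref{Exact}]
We may assume that $h\geq1$. Divide $n_1$ into $w-k+1$ nearly equal parts, and leave the other $n_j$ undivided. For $c'$ small, every part $d$ of this type $\lambda$ is so large that there are at least $w+q^d/(4d)$ primes of degree $d$. Hence $F(\lambda)\geq q^n(4n^2)^{-w}$. Sum Theorem \ref{Large} over the types with $w$ parts, and separately over all types. For $c'$ small enough, both relative errors are $O(q^{-c'm})$, which gives the first claim. For $w=k$ we have $F(\lambda)\sim q^n/(n_1\cdots n_k)$, and the squarefree sieve gives $|\cF|\sim q^n\prod_P(1-|P|^{-1})^k(1+k|P|^{-1})$ as $m\to\infty$. This gives the value of $\delta$.
\end{proof}

\end{document}
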